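\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{\textbf{Global dynamics and Dirac quantization of the noncommutative $U(N)$ Proca field at finite $\theta$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $U(N)$ Proca field in $3+1$ dimensions with spatial noncommutativity is treated as a constrained Hamiltonian system, without expanding in $\theta$. It is proved that the evolution generated by the Dirac brackets exists for all times and all initial data, however large, if and only if $\theta\neq0$ or $N=1$. In the commutative non-Abelian theory, smooth data of arbitrarily small energy can blow up in finite time, and any nonzero $\theta$ prevents this. With cutoffs, the reduced system has a positive, essentially self-adjoint quantum Hamiltonian. For $\theta\neq0$ the quantum evolution tends to the exact field evolution at every time, when $\hbar\to0$ and the cutoffs are then removed.
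\end{abstract}
\maketitle

\section{Introduction}

Noncommuting coordinates were first proposed as a remedy for the short distance singularities of field theory \cite{Sny}. They returned with noncommutative geometry \cite{Con} and with the study of D-branes in a magnetic background \cite{SW}. Gauge fields on such spaces are multiplied with the Moyal product, and the Seiberg-Witten map rewrites their action as a power series in the deformation parameter $\theta$.

Dirac's method \cite{Dir} has often been applied to the first order of this series. Kruglov did so for the Maxwell field \cite{Kru}, and external currents were recently included \cite{And}. Darabi and Naderi \cite{DN} treated the Abelian Proca field. They found two second class constraints, computed Dirac brackets to order $\theta$, quantized by formally replacing brackets with commutators, and proposed the non-Abelian case for further study. In star product variables, Hamiltonian treatments exist for the massive $U(1)$ field \cite{AB} and the massless $U(N)$ field \cite{AF}. The massive $U(N)$ field has been studied by Lagrangian and BRST methods \cite{ABF}.

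A constraint analysis does not show that the reduced Hamiltonian defines an evolution for all times. For massive vector fields this is a real issue, since self-interactions can make the constraints degenerate or destroy hyperbolicity \cite{MZ}. Global existence is known for the ordinary massless Yang-Mills field \cite{EM}. On Moyal space, Durhuus and Jonsson \cite{DJ} proved it for scalar fields with a positive potential in even space dimensions; see \cite{McD} for other equations. These results do not cover the Proca field. Its interaction contains derivatives, its energy does not control the divergence of the vector potential, and in three space dimensions one coordinate always remains commutative.

In this paper we settle the question for every $N$, every mass $m>0$ and every spatial $\theta$:
\begin{quote}
\emph{The flow on the reduced phase space is complete if and only if $\theta\neq0$ or $N=1$.}
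\end{quote}
To our knowledge, both the global existence for $\theta\neq0$, even at $N=1$, and the blow-up of the ordinary massive Yang-Mills field are new. In section II we define the model. In section III we carry out the Dirac reduction exactly, along the lines of \cite{AB,AF} and of the commutative analysis \cite{Sen}. In section IV we prove global existence for $\theta\neq0$, and in section V we construct singular solutions for $\theta=0$. In section VI we quantize the reduced system with cutoffs and obtain its classical limit at all times. Section VII contains our conclusions.

\section{Noncommutative $U(N)$ Proca field}

We use the signature $(-+++)$ and take $\theta^{0i}=0$. After a rotation, the only independent component is $\theta^{12}=\theta\geq0$. The fields are anti-Hermitian $N\times N$ matrices, equal to $-i$ times the usual Hermitian ones. We write
\begin{equation}
[f,g]=f\star g-g\star f,\qquad \ip{f}{g}=-\int\mathrm{tr}(fg)\,d^3x .
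\end{equation}
The bracket obeys the Jacobi and Leibniz rules. Cyclicity of the integral gives $\ip{[f,g]}{h}=\ip{f}{[g,h]}$, and this also holds on each plane $x_3=\mathrm{const}$. The action is
\begin{equation}\label{act}
S=\int dt\,\Big(-\frac14\ip{F_{\mu\nu}}{F^{\mu\nu}}-\frac{m^2}{2}\ip{A_\mu}{A^\mu}\Big),\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu].
\end{equation}
For $N=1$ this is the action expanded in \cite{DN}, with the sign of the mass term chosen so that the free field is not tachyonic. With $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$, the field equations and their covariant divergence are
\begin{equation}\label{EL}
D^\mu F_{\mu\nu}=m^2A_\nu,\qquad \partial^\mu A_\mu=0 .
\end{equation}
We put $B_k(\vec A)=\frac12\epsilon_{kij}F_{ij}$.

We need a few inequalities. Let $\|f\|$ be the $L^2(\mathbb R^3)$ norm, $\|f\|_s$ the norm of the Sobolev space $H^s$ with integer $s$, and $|f|(x_3)$ the $L^2$ norm on the plane at height $x_3$. For a field with several components we sum the squares of all components with positive sign.

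For $\theta>0$, the Weyl map $W$ turns the star product on a plane into the operator product, and $|f|^2=2\pi\theta\|Wf\|_{HS}^2$ \cite{Fol}. The Hilbert-Schmidt norm is submultiplicative, so
\begin{equation}\label{HS}
|[f,g]|\leq\kappa\,|f|\,|g|,\qquad \kappa^2=\frac{2}{\pi\theta}.
\end{equation}
This property of the Moyal product is also exploited in \cite{DJ,McD}. Next let $f,c\in H^1$. On each plane $[c,f]$ is orthogonal to $f$, so the $x_3$ derivative of $|f|^2$ is bounded in absolute value by $2|f|\,|\partial_3f+[c,f]|$. Integrating from $-\infty$ and from $+\infty$ and averaging, we get
\begin{equation}\label{Ag}
\sup_{x_3}|f|^2\leq\|f\|\,\|\partial_3f+[c,f]\| .
\end{equation}
With $c=0$ these inequalities give $\|[f,g]\|\leq\kappa\|f\|_1\|g\|$. The Leibniz rule then yields
\begin{equation}\label{tame}
\|[f,g]\|_1\leq C\|f\|_1\|g\|_1,\qquad
\|[f,g]\|_s\leq C\big(\|f\|_s\|g\|_{s-1}+\|f\|_{s-1}\|g\|_s\big),\quad s\geq2 .
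\end{equation}
In particular, the bracket is a bounded bilinear map on $H^s$ for $s\geq2$. This last statement also holds at $\theta=0$, by Sobolev's inequality.

\section{Hamiltonian constraints at finite $\theta$}

The star product contains no time derivatives, so the momenta are
\begin{equation}
\Pi_i=F_{0i}=\dot A_i-D_iA_0,\qquad \phi_1\equiv\Pi_0\approx0 .
\end{equation}
The canonical Hamiltonian is
\begin{equation}
H_0=\frac12\|\vec\Pi\|^2+\frac12\|\vec B(\vec A)\|^2+\frac{m^2}{2}\big(\|\vec A\|^2-\|A_0\|^2\big)-\ip{A_0}{G},\qquad G=D_i\Pi_i .
\end{equation}
Preservation of $\phi_1$ gives the secondary constraint
\begin{equation}
\phi_2=G+m^2A_0\approx0 .
\end{equation}
We denote smeared fields by $G(f)=\ip{f}{G}$ and so on. Since $\delta G(f)/\delta\Pi_i=-D_if$ and $\delta G(f)/\delta A_i=[\Pi_i,f]$, we have
\begin{equation}
\{G(f),G(g)\}=-\ip{\Pi_i}{D_i[f,g]}=G([f,g]).
\end{equation}
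Therefore $\{\phi_a(f),\phi_b(g)\}\approx\ip{f}{C_{ab}\,g}$, where
\begin{equation}
C=m^2\begin{pmatrix}0&-1\\1&\mathrm{ad}A_0\end{pmatrix},\qquad
C^{-1}=m^{-2}\begin{pmatrix}\mathrm{ad}A_0&1\\-1&0\end{pmatrix},\qquad \mathrm{ad}A_0=[A_0,\cdot\,].
\end{equation}
The constraints are second class for every field configuration, and preservation of $\phi_2$ only fixes the multiplier of $\phi_1$.

Functionals of $(\vec A,\vec\Pi)$ commute with $\phi_1$, and $(C^{-1})_{22}=0$. Their Dirac brackets thus equal their Poisson brackets. Substituting $A_0=-G/m^2$, we find that the nonzero basic brackets are
\begin{equation}
\begin{aligned}
\{A_i(f),\Pi_j(g)\}_{DB}&=\delta_{ij}\ip{f}{g}, &
\{A_0(f),A_i(g)\}_{DB}&=-m^{-2}\ip{D_if}{g},\\
\{A_0(f),\Pi_i(g)\}_{DB}&=-m^{-2}\Pi_i([f,g]),\quad &
\{A_0(f),A_0(g)\}_{DB}&=-m^{-2}A_0([f,g]).
\end{aligned}
\end{equation}
The physical Hamiltonian is
\begin{equation}\label{H}
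H=\frac12\Big(\|\vec\Pi\|^2+\|\vec B(\vec A)\|^2+m^2\|\vec A\|^2+m^{-2}\|D_i\Pi_i\|^2\Big).
\end{equation}
In the first order variables of \cite{DN}, the constraint matrix is proportional to $1-\frac12\vec\theta\cdot\vec B$, which can vanish, and the Hamiltonian has an indefinite cubic part. In the exact theory $C$ is always invertible and $H$ is a sum of squares.

As reduced phase space we take the Hilbert space
\begin{equation}
\Gamma^s=\{(\vec A,\vec\Pi):\ \vec A,\ \mathrm{curl}\,\vec A,\ \vec\Pi,\ \mathrm{div}\,\vec\Pi\in H^s\},\qquad s\geq2 .
\end{equation}
It contains all smooth data of compact support. A solution means a continuous curve in $\Gamma^s$ that obeys Hamilton's equations for (\ref{H}).

\section{Global evolution in the reduced phase space}

We first construct local solutions, for any $\theta\geq0$. Regard the components of $Z=(A_0,\vec A,\vec\Pi,\vec B)$ as independent, and consider
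\begin{subequations}\label{sys}
\begin{align}
\dot A_0&=\partial_iA_i,\label{sa}\\
\dot A_i&=D_iA_0+\Pi_i,\label{sb}\\
D_0\vec\Pi&=-\vec D\times\vec B-m^2\vec A,\label{sc}\\
D_0\vec B&=\vec D\times\vec\Pi .\label{sd}
\end{align}
\end{subequations}
Put $\vec\chi=\vec B(\vec A)-\vec B$. Hamilton's equations are (\ref{sb}) and (\ref{sc}), with $A_0$ and $\vec B$ determined by $\phi_2=0$ and $\vec\chi=0$. These two conditions identify $\Gamma^s$ with a set of fields $Z\in H^s$, by maps that are continuous polynomials in both directions.

For any solution of (\ref{sb}) and (\ref{sc}), the Bianchi identity and the relation $[D_\mu,D_\nu]=\mathrm{ad}F_{\mu\nu}$ give
\begin{equation}\label{prop}
D_0\vec\chi=\vec D\times\vec\Pi-D_0\vec B,\qquad
D_0\phi_2=-[\chi_k,B_k]+m^2(\dot A_0-\partial_iA_i).
\end{equation}
Hence Hamilton's equations imply (\ref{sa}) and (\ref{sd}). Conversely, (\ref{sys}) implies $D_0\vec\chi=0$, so $\|\vec\chi\|$ is constant. If $\vec\chi=0$, then $\|\phi_2\|$ is constant too. Hamilton's equations are therefore equivalent to (\ref{sys}) with $\vec\chi=0$ and $\phi_2=0$ at $t=0$.

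The system (\ref{sys}) has the form
\begin{equation}\label{abs}
\dot Z=L^i\partial_iZ+\mathcal N(Z).
\end{equation}
The constant symmetric matrices $L^i$ consist of an acoustic block for $(A_0,\vec A)$ and a Maxwell block for $(\vec\Pi,\vec B)$. For a unit vector $\vec n$, the eigenvalues of $n_iL^i$ are $0,\pm1$. The operator $L^i\partial_i$ generates a group of isometries of $H^s$. The term $\mathcal N$ has no explicit derivatives. It consists of linear terms and of brackets of $A_\mu$ with components of $Z$, so it is a continuous polynomial on $H^s$.

The contraction principle, applied to Duhamel's formula, gives a unique local solution. It depends smoothly on the data and continues as long as $\|Z\|_s$ stays bounded. It is $C^1$ in time with values in $H^1$ and $C^2$ with values in $L^2$, which justifies the integrations by parts below. The energy $E=H$ is conserved. So is the symplectic product of two linearized solutions, because the Hessian of $H$ is symmetric.

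Now let $\theta>0$ and $E>0$. For $A=(A_0,\vec A)$ and $F=(F_{\mu\nu})$, equation (\ref{H}) gives
\begin{equation}\label{en}
\|A\|\leq\alpha,\qquad \|F\|\leq\sqrt2\,m\alpha,\qquad \alpha=\sqrt{2E}/m .
\end{equation}
We must control all first derivatives of $A$. The wave equation for $A_\nu$ contains the term $[A^\mu,\partial_\mu A_\nu]$, and estimating it directly leads to a superlinear differential inequality. We absorb it by using half of the connection,
\begin{equation}
\nabla_\mu=\partial_\mu+\tfrac12[A_\mu,\cdot\,].
\end{equation}
For a pure gauge field this is the Levi-Civita connection of the group, and the estimate below is modelled on the covariant energy estimate for wave maps in one space dimension \cite{SS}. Directly from the definition,
\begin{equation}
F_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu,\qquad
[\nabla_\mu,\nabla_\nu]=\mathrm{ad}R_{\mu\nu},\qquad
R_{\mu\nu}=\tfrac12F_{\mu\nu}-\tfrac14[A_\mu,A_\nu].
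\end{equation}
By (\ref{EL}), $\nabla^\mu F_{\mu\nu}=m^2A_\nu-\frac12[A^\mu,F_{\mu\nu}]$ and $\nabla^\mu A_\mu=0$. The latter gives $\nabla^\mu\nabla_\nu A_\mu=-[A^\mu,R_{\mu\nu}]$. Adding, we obtain
\begin{equation}\label{wave}
(\nabla^\mu\nabla_\mu-m^2)A_\nu=J_\nu,\qquad
J_\nu=-[A^\mu,F_{\mu\nu}]+\tfrac14[A^\mu,[A_\mu,A_\nu]] .
\end{equation}
Derivatives now enter the source only through $F$, which the energy controls. Define
\begin{equation}
Y^2=\sum_{\mu,\nu}\|\nabla_\mu A_\nu\|^2+m^2\|A\|^2,\qquad M=\sup_{x_3}|A| .
\end{equation}
Here $Y>0$, since $E>0$. The connection $\nabla$ preserves the scalar product, so (\ref{wave}) gives
\begin{equation}
Y\dot Y=-\sum_\nu\ip{\nabla_0A_\nu}{J_\nu}+\sum_{i,\nu}\ip{\nabla_iA_\nu}{[R_{0i},A_\nu]} .
\end{equation}
By (\ref{HS}) and the Cauchy-Schwarz inequality, on each plane
\begin{equation}
|J|\leq\kappa|A||F|+\tfrac14\kappa^2|A|^3,\qquad
\Big(\sum_{i,\nu}|[R_{0i},A_\nu]|^2\Big)^{1/2}\leq\tfrac12\kappa|A||F|+\tfrac14\kappa^2|A|^3 .
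\end{equation}
Moreover, (\ref{Ag}) with $c=A_3/2$ gives $M^2\leq\alpha Y$. Using (\ref{en}), we find
\begin{align}
|\dot Y|&\leq\tfrac32\kappa M\|F\|+\tfrac12\kappa^2M^2\|A\|\nonumber\\
&\leq\tfrac{3}{\sqrt2}\,\kappa m\alpha^{3/2}Y^{1/2}+\tfrac12\kappa^2\alpha^2Y
\leq\kappa^2\alpha^2Y+\tfrac94m^2\alpha .
\end{align}
This inequality is linear in $Y$, and it integrates to
\begin{equation}\label{bound}
Y(t)\leq\Big(Y(0)+4m\sqrt E\,|t|\Big)\exp\Big(\frac{4E|t|}{\pi\theta m^2}\Big).
\end{equation}

Since $\|\partial_iA\|\leq Y+\frac12\kappa M\alpha$, the norm $\|A\|_1$ stays bounded on bounded time intervals. By (\ref{tame}) and the form of $\mathcal N$,
\begin{equation}
\|\mathcal N(Z)\|_1\leq C(1+\|A\|_1)\|Z\|_1,\qquad
\|\mathcal N(Z)\|_k\leq C(1+\|Z\|_{k-1})\|Z\|_k,\quad k\geq2 .
\end{equation}
Duhamel's formula and Gronwall's inequality now bound $\|Z\|_1,\|Z\|_2,\dots,\|Z\|_s$ in turn. We have proved the following.

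\medskip\noindent\textbf{Theorem 1.} \emph{Let $\theta>0$, $m>0$, $N\geq1$ and $s\geq2$. Every point of $\Gamma^s$ is the initial value of a unique solution defined for all $t\in\mathbb R$, and this solution obeys (\ref{bound}). The evolution is a one-parameter group of smooth canonical transformations of $\Gamma^s$.}

\section{Blow-up of the commutative field}

For $\theta=0$ and $N=1$ the equations are linear and all solutions are global. Let now $\theta=0$ and $N\geq2$. We restrict the fields to $su(2)\subset u(N)$, identified with the imaginary quaternions with units $e_i$.

At short distances the mass is negligible, and pure gauge solutions of (\ref{sys}) with $m=0$ are wave maps into $S^3$. These have the self-similar singularity of Shatah \cite{Sha} and Turok and Spergel \cite{TS}. We show that it persists for $m>0$. We use similarity variables as in \cite{Don}. As in \cite{MRRS}, we work at high regularity and allow finitely many unstable modes, so that no eigenvalue has to be computed. The additional task here is to satisfy the constraints.

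In the cone $|\vec x|\leq\sigma\equiv T-t$, set
\begin{equation}
\tau=\ln\frac T\sigma,\quad \vec\xi=\frac{\vec x}{\sigma},\quad A_\mu=\frac{a_\mu}{\sigma},\quad
(\vec\Pi,\vec B)=\frac{(\vec p,\vec b)}{\sigma^2},\quad \lambda=m^2\sigma^2 .
\end{equation}
In this section $\partial_i=\partial/\partial\xi^i$, $D_i=\partial_i+[a_i,\cdot\,]$ and $\mathcal D=\partial_\tau+\xi^i\partial_i$. Then (\ref{sys}) becomes an autonomous system on the unit ball $\mathbb B$:
\begin{equation}\label{ss}
\begin{gathered}
(\mathcal D+1)a_0=\partial_ia_i,\qquad (\mathcal D+1)a_i=D_ia_0+p_i,\qquad \partial_\tau\lambda=-2\lambda,\\
(\mathcal D+2)\vec p+[a_0,\vec p\,]=-\vec D\times\vec b-\lambda\vec a,\qquad
(\mathcal D+2)\vec b+[a_0,\vec b\,]=\vec D\times\vec p .
\end{gathered}
\end{equation}
The constraints become
\begin{equation}\label{sscon}
\vec b=\vec B(\vec a),\qquad D_ip_i+\lambda a_0=0 .
\end{equation}
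Write $\xi=\xi^ie_i$ and $g=(1+\xi)(1-\xi)^{-1}\in SU(2)$. The system has an equilibrium $v^*$ with $\vec p=\vec b=0$, $\lambda=0$ and
\begin{equation}
a_i^*=g^{-1}\partial_ig=\frac{2(1-\xi)e_i(1+\xi)}{(1+|\xi|^2)^2},\qquad
a_0^*=\xi^ia_i^*=\frac{2\xi}{1+|\xi|^2}.
\end{equation}
Indeed, both sides of the first equation of (\ref{ss}) equal $4\xi/(1+|\xi|^2)^2$. The second holds because the corresponding $A_\mu$ is a pure gauge in space-time. The others are trivial.

Let $X^s$ be the space of $v=(a_0,\vec a,\vec p,\vec b,\lambda)$ with fields in $H^s(\mathbb B)$ and $\lambda\in\mathbb R$. For any field multiplet $u\in H^1(\mathbb B)$,
\begin{equation}\label{flux}
\int_{\mathbb B}u\cdot(L^i-\xi^i)\partial_iu
=\frac32\int_{\mathbb B}u\cdot u+\frac12\oint_{\partial\mathbb B}u\cdot(\xi_iL^i-1)u
\leq\frac32\int_{\mathbb B}u\cdot u .
\end{equation}
The linear part of (\ref{ss}) defines a strongly continuous semigroup on $X^s$. One extends the data to $\mathbb R^3$, solves $\dot Z=L^i\partial_iZ$, restricts to the cone and rescales; by (\ref{flux}) the extension does not matter. The other terms form a bounded quadratic map on $X^s$ for $s\geq2$. Hence the map $\Phi$ that advances $\tau$ by one unit is defined and smooth near $v^*$. Its derivative $\mathcal S$ at $v^*$ is the corresponding map for the linearized system.

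\emph{The unstable space is finite dimensional.} Let $\delta v$ be a linearized solution, and let $y$ be the $L^2$ norm of its derivatives of order exactly $s$. Commuting such a derivative with $\xi^i\partial_i$ produces a damping term with coefficient $s$. Thus (\ref{flux}) gives
\begin{equation}
\partial_\tau y\leq(K-s)\,y+C_s\|\delta v\|_{s-1},
\end{equation}
where $K$ depends on $\sup|a^*|$ but not on $s$. Fix an integer $s_0\geq\max(4,K+1)$. For $s\geq s_0$, first for data in $X^{s+1}$ and then by density,
\begin{equation}\label{LY}
\|\mathcal S^n\delta v\|_s\leq e^{-n}\|\delta v\|_s+C_{n,s}\|\delta v\|_{s-1}.
\end{equation}
The embedding $X^s\subset X^{s-1}$ is compact. By Hennion's theorem \cite{Hen}, an inequality (\ref{LY}) with a compactly embedded space implies that the spectrum outside the circle of radius $e^{-1}$ consists of isolated eigenvalues of finite algebraic multiplicity.

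Choose $\rho\in(e^{-1/2},1)$ so that the circle of radius $\rho$ misses the spectrum for every $s\geq s_0$. This excludes only countably many values. Split $X^{s_0}=X_+\oplus X_-$ into the spectral subspaces outside and inside this circle, with projections $P_\pm$. Then $\dim X_+<\infty$. The contour integral for $P_-$ shows that $P_+$ preserves each $X^s$, $s\geq s_0$. The space $P_+X^s$ is dense in $X_+$, hence equal to it. So the elements of $X_+$ are smooth up to the boundary.

\emph{The unstable modes are spatially pure gauge.} On $X_+$ we have $\|\mathcal S^{-n}\|\leq C\rho^{-n}$. Suppose that a linear map $\ell$ on $X_+$ obeys $\|\ell\,\mathcal S^n\|\leq Ce^{-n/2}$. Writing $\ell=\ell\,\mathcal S^n\mathcal S^{-n}$ and letting $n\to\infty$, we get $\ell=0$. We use this three times.

First, $\delta\lambda$ decays as $e^{-2\tau}$, so $\delta\lambda=0$ on $X_+$. Second, $(\delta\vec p,\delta\vec b)$ then obeys a closed system, whose bracket terms cancel in the $L^2$ energy identity. By (\ref{flux}) its $L^2$ norm decays at least as $e^{(3/2-2)\tau}$, so $\delta\vec p=\delta\vec b=0$ on $X_+$. Third, let $\vec D^*$ be built from $\vec a^{\,*}$ and put $\vec c=\vec D^*\times\delta\vec a-\delta\vec b$. Linearizing $D_0\vec\chi=0$ gives $(\mathcal D+2)\vec c+[a_0^*,\vec c\,]=0$. The characteristics leave the ball, so $\sup|\vec c\,|$ decays at least as $e^{-2\tau}$. Thus $\vec D^*\times\delta\vec a=0$ on $X_+$.

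Since $D_i^*f=g^{-1}\partial_i(gfg^{-1})g$, the Poincar\'e lemma shows that every $u\in X_+$ has the form
\begin{equation}\label{modes}
u=(\delta a_0,\ g^{-1}(\partial_iw)g,\ 0,\ 0,\ 0),
\end{equation}
where $w$ is smooth, $su(2)$-valued and linear in $u$, with $w(0)=0$.

\emph{The constraints can be solved along these modes.} The operator
\begin{equation}
(I_if)(\vec\xi\,)=\xi^i\int_0^1r^2f(r\vec\xi\,)\,dr
\end{equation}
satisfies $\partial_iI_if=f$. It preserves smoothness and is bounded on $H^s(\mathbb B)$, because $\|f(r\,\cdot)\|_s\leq r^{-3/2}\|f\|_s$. For $u\in X_+$ and $\lambda\in\mathbb R$, put $h=e^wg$ and define $\Psi(u,\lambda)=(a_0,\vec a,\vec p,\vec b,\lambda)$ by
\begin{equation}
\begin{gathered}
a_0=a_0^*+\delta a_0,\qquad a_i=h^{-1}\partial_ih,\qquad \vec b=0,\\
p_i=\lambda\tilde p_i,\qquad \tilde p_i=-h^{-1}I_i(ha_0h^{-1})h .
\end{gathered}
\end{equation}
These smooth data satisfy (\ref{sscon}) exactly. The map $\Psi$ is smooth into $X^{s_0}$ and $\Psi(0,0)=v^*$. By (\ref{modes}), $\partial_u\Psi(0,0)$ is the inclusion of $X_+$.

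We now use the strong stable manifold theorem \cite{HPS}. It applies to a smooth map at a fixed point where the spectrum of the derivative misses a circle of radius $\rho<1$, and it does not require invertibility. It gives a $C^1$ map $\gamma$ from a neighbourhood of $0$ in $X_-$ to $X_+$, with $\gamma(0)=0$ and $d\gamma(0)=0$, such that the $\Phi$-orbit of each point $v^*+v_-+\gamma(v_-)$ converges to $v^*$. Our data lie on this manifold when
\begin{equation}
P_+\big(\Psi(u,\lambda)-v^*\big)-\gamma\big(P_-(\Psi(u,\lambda)-v^*)\big)=0 .
\end{equation}
The $u$-derivative of the left side at $(0,0)$ is the identity. By the implicit function theorem there is a solution $u(\lambda)$ for all small $\lambda$, with $u(\lambda)\to0$ as $\lambda\to0$.

Take a small initial value $\lambda>0$ and set $T=\sqrt\lambda/m$. We obtain a solution of (\ref{sys}) with mass $m$ in the whole cone, and
\begin{equation}\label{blow}
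(T-t_n)\,A_i(t_n,\vec 0\,)\to2e_i,\qquad t_n=T(1-e^{-n}).
\end{equation}

It remains to extend the data to all of space. Extend $w$ and $\tilde p_i$ to smooth functions supported in $|\xi|\leq2$, using a fixed extension operator bounded in the Sobolev norms. Replace $g(\vec\xi\,)$ by $g(\eta(\vec\xi\,)\vec\xi\,)$, where $\eta\in C_c^\infty$ equals $1$ on $\mathbb B$. Then
\begin{equation}
A_i(0,\vec x)=T^{-1}(h^{-1}\partial_ih)(\vec x/T),\qquad \Pi_i(0,\vec x)=m^2\tilde p_i(\vec x/T)
\end{equation}
are smooth and compactly supported. They have $\vec B=0$ and $A_0=-T^{-1}(D_i\tilde p_i)(\vec x/T)$, so their energy is $O(m^2T)$ as $\lambda\to0$.

Suppose that their solution existed in $\Gamma^2$ on $[0,T]$. It would be bounded, since $H^2\subset L^\infty$. Applying (\ref{flux}) and Gronwall's inequality to the difference, it would agree in the cone with the solution just constructed. This contradicts (\ref{blow}), and we have proved the following.

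\medskip\noindent\textbf{Theorem 2.} \emph{Let $\theta=0$, $m>0$ and $N\geq2$. For every $\varepsilon>0$ there are smooth, compactly supported data of energy less than $\varepsilon$ whose solution cannot be continued in $\Gamma^2$ up to time $\varepsilon$.}

\section{Quantization of the reduced system}

We return to $\theta>0$. Let $P$ be the projection onto wave numbers $|\vec k|\leq\Lambda$. Let $H_\Lambda$ be (\ref{H}) restricted to fields in $PL^2$, with $\vec B(\vec A)$ and $G$ replaced by $P\vec B(\vec A)$ and $PG$. Choose an orthonormal basis $\vec u_a$ of the vector fields in $PL^2$ and keep its first $n$ elements:
\begin{equation}
\vec A=\sum_{a\leq n}q^a\vec u_a,\qquad \vec\Pi=\sum_{a\leq n}p_a\vec u_a .
\end{equation}
Call the restricted Hamiltonian $H_{\Lambda,n}$. The Dirac brackets of $q$ and $p$ are canonical, so we set $\hat p_a=-i\hbar\,\partial/\partial q^a$ on $L^2(\mathbb R^n)$.

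For $f\in PL^2$ we have $G(f)=X_f^a(q)p_a$, with $X_f$ affine in $q$. Its divergence is $-\sum_a\ip{[u_{a,i},f]}{u_{a,i}}=0$. Hence $\hat G(f)=X_f^a\hat p_a=\hat p_aX_f^a$, and the operator $\hat A_0(f)=-m^{-2}\hat G(f)$ has no ordering ambiguity. The field $PG$ ranges over a finite dimensional space; let $f_r$ be an orthonormal basis of it. Then $\|PG\|^2=\sum_rG(f_r)^2$, and the quantum Hamiltonian is
\begin{equation}
\hat H=-\frac{\hbar^2}{2}\partial_ak^{ab}\partial_b+V,\qquad
k^{ab}=\delta^{ab}+m^{-2}\sum_rX_{f_r}^aX_{f_r}^b,
\end{equation}
with $V=\frac12m^2q^2+\frac12\|P\vec B(\vec A)\|^2$. Each $G(f_r)$ has degree at most two, so $\hat H$ differs from the Weyl ordered $H_{\Lambda,n}$ only by a constant times $\hbar^2$.

This positive operator is essentially self-adjoint on $C_c^\infty(\mathbb R^n)$. To see it, let a real $\psi\in L^2$ solve $(\hat H+1)\psi=0$. By ellipticity $\psi$ is smooth, and for real $\eta\in C_c^\infty$
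\begin{equation}
\|\eta\psi\|^2\leq\ip{\eta\psi}{(\hat H+1)\eta\psi}=\frac{\hbar^2}{2}\int k^{ab}\,\partial_a\eta\,\partial_b\eta\;\psi^2\,d^nq .
\end{equation}
Take $\eta=\eta_0(q/R)$, with $\eta_0=1$ on the unit ball. Since $k^{ab}$ grows at most quadratically, the right side is at most $C\int_{|q|\geq R}\psi^2$. Letting $R\to\infty$ gives $\psi=0$, as required. The spectrum is discrete, because $\hat H$ dominates a harmonic oscillator as a quadratic form.

Now fix data in $\Gamma^s$, and let $(\vec A(t),\vec\Pi(t))$ be the solution given by Theorem 1. Let $(q_0,p_0)$ be the projection of the data onto the $n$ modes, and set
\begin{equation}
\psi_t=e^{-it\hat H/\hbar}\psi_0,\qquad
\psi_0=(\pi\hbar)^{-n/4}\exp\Big(-\frac{(q-q_0)^2}{2\hbar}+\frac{i\,p_0\cdot q}{\hbar}\Big).
\end{equation}
We take three limits in succession, each uniformly on bounded time intervals. The classical flows of $H_{\Lambda,n}$ and $H_\Lambda$ are global. Indeed, their vector fields are continuous polynomials in the $L^2$ norm, and the conserved energy bounds this norm.

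For $\hbar\to0$ we use Hepp's argument \cite{Hep}. Let $z_n(t)$ be the trajectory of $H_{\Lambda,n}$. Evolve $\psi_0$ with the Weyl ordered second order Taylor polynomial of $H_{\Lambda,n}$ at $z_n(t)$. The result is a Gaussian $\tilde\psi_t$ centred at $z_n(t)$. A monomial of degree $j$ in $(\hat q,\hat p)-z_n(t)$ maps it to a vector of norm $O(\hbar^{j/2})$. Hence $\|(i\hbar\partial_t-\hat H)\tilde\psi_t\|=O(\hbar^{3/2})$, and unitarity gives $\|\psi_t-\tilde\psi_t\|=O(\hbar^{1/2})$. The expectation of $\exp i(\beta\cdot\hat q+\beta'\cdot\hat p)$ therefore tends to its classical value at $z_n(t)$.

For $n\to\infty$, let $\mathcal X$ be the vector field of $H_\Lambda$, $z(t)$ its trajectory with the data projected by $P$, and $Q_n$ the projection onto the first $n$ modes. Then
\begin{equation}
\dot z_n-\dot z=Q_n\big(\mathcal X(z_n)-\mathcal X(z)\big)+(Q_n-1)\mathcal X(z).
\end{equation}
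The trajectories are bounded uniformly in $n$, and $Q_n\to1$ strongly. Gronwall's inequality gives $z_n\to z$ in $L^2$.

For $\Lambda\to\infty$ we must check that the cutoff causes no loss of derivatives. Put $[f,g]'=P[f,g]$, and form $D'_\mu$ and $F'_{\mu\nu}$ with this bracket. The equations of $H_\Lambda$ are the primed versions of (\ref{sb}) and (\ref{sc}), with $A_0=-m^{-2}D'_i\Pi_i$ and $\vec B=P\vec B(\vec A)$. The primed bracket is antisymmetric and obeys the Leibniz rule. The Jacobi identity fails by
\begin{equation}
\Delta(f,g,h)=[f,[g,h]']'+[g,[h,f]']'+[h,[f,g]']' .
\end{equation}
Consequently
\begin{equation}
[D'_\mu,D'_\nu]f=[F'_{\mu\nu},f]'+\Delta(A_\mu,A_\nu,f),\qquad
D'_\mu F'_{\nu\rho}+\text{cyclic}=\Delta(A_\mu,A_\nu,A_\rho).
\end{equation}
Repeating the derivation of (\ref{prop}), we obtain the remaining two equations,
\begin{equation}
\begin{aligned}
\dot A_0&=\partial_iA_i+m^{-2}\Big(\tfrac12\epsilon_{ijk}\Delta(A_i,A_j,B_k)-\Delta(A_0,A_i,\Pi_i)\Big),\\
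D'_0B_k&=(\vec D'\times\vec\Pi)_k+\tfrac12\epsilon_{kij}\Delta(A_0,A_i,A_j).
\end{aligned}
\end{equation}
Thus the cutoff fields $Z_\Lambda$ obey (\ref{abs}), with $\mathcal N$ replaced by a cubic polynomial $\mathcal N_\Lambda$. The same formulas define $\mathcal N_\Lambda$ on all of $H^s$, where it is Lipschitz on bounded sets uniformly in $\Lambda$. Since $P\to1$ strongly and the exact bracket obeys the Jacobi identity, $\mathcal N_\Lambda(Z)\to\mathcal N(Z)$ for each $Z\in H^s$. Also $Z_\Lambda(0)\to Z(0)$ in $H^s$, because $P$ commutes with curl and div. As long as $d(t)=\|Z_\Lambda(t)-Z(t)\|_s\leq1$, Duhamel's formula gives
\begin{equation}
d(t)\leq d(0)+\int_0^t\|\mathcal N_\Lambda(Z)-\mathcal N(Z)\|_s\,dt'+C\int_0^td(t')\,dt' .
\end{equation}
By Theorem 1, $Z$ is bounded in $H^s$ on any bounded time interval. There $C$ is independent of $\Lambda$, and the first two terms tend to zero by dominated convergence. Gronwall's inequality shows that $d$ stays below $1$ for large $\Lambda$ and tends to zero. Negative times are treated in the same way. We have proved the following.

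\medskip\noindent\textbf{Theorem 3.} \emph{For $\theta>0$ and all cutoffs, $\hat H$ is positive and essentially self-adjoint, with discrete spectrum. For all data in $\Gamma^s$ and all $f_i,g_i\in L^2$,}
\begin{equation}
\lim_{\Lambda\to\infty}\lim_{n\to\infty}\lim_{\hbar\to0}
\big\langle\psi_t\big|\,e^{i(\hat A_j(f_j)+\hat\Pi_j(g_j))}\,\big|\psi_t\big\rangle
=e^{i(\ip{f_j}{A_j(t)}+\ip{g_j}{\Pi_j(t)})}
\end{equation}
\emph{for every $t\in\mathbb R$, where each limit is uniform on bounded time intervals.}

\section{Conclusion}

The Dirac reduction of the noncommutative $U(N)$ Proca field can be done exactly in $\theta$, with constraints that are second class everywhere and a positive Hamiltonian. This covers the non-Abelian case proposed in \cite{DN}. The same algebraic properties hold at $\theta=0$, where non-Abelian solutions nevertheless blow up, so they do not by themselves ensure a global dynamics. What ensures it is the inequality (\ref{HS}), whose constant grows as $\theta^{-1/2}$ when $\theta\to0$ and which has no counterpart at a finite order of the expansion in $\theta$. Global existence in turn gives the regularized quantum theory the correct classical limit at all times.

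We have not removed the cutoffs at fixed $\hbar$, and we have not treated $\theta^{0i}\neq0$. We also leave open whether the singular solutions of section V are stable under perturbations of their data.

\end{document}
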